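\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Sg}{\mathcal{S}_g(\mathbb{CP}^\infty)}
\newcommand{\ang}[1]{\langle #1\rangle}

\title{Smaller annihilators for the powers of Morita's class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Morita and Randal-Williams showed that the class $\Omega^{g+1}$ of a genus $g$
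surface bundle with a line bundle is annihilated by $1\cdot3\cdots(2g+1)$. We
reduce this number by a factor exponential in $g$, and prove the resulting
relation in integral Chow rings over any field. For $\Omega^{4g-1}$ we find an
annihilator in cohomology of only exponential size.
\end{abstract}
\maketitle

\section{Introduction}

Fix $g\geq2$ and put $\chi=2-2g$. Let $\pi\colon E\to B$ be an oriented bundle
of closed surfaces of genus $g$, with vertical Euler class $e$, and let
$c\in H^2(E;\bZ)$ have degree $d$ on each fibre. We write $\Sg_d$ for the
classifying space of such data. The integral class
\begin{equation}\label{eq:cprime}
c':=\frac{\chi}{\gcd(\chi,d)}\,c-\frac{d}{\gcd(\chi,d)}\,e
\end{equation}
has degree zero, and defines a characteristic class
$$\Omega:=-\pi_!\big((c')^2\big)\in H^2(\Sg_d;\bZ).$$
Randal-Williams \cite{RW}, extending a theorem of Morita \cite{Morita}, proved
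that $\Omega^{g+1}$ is annihilated by
$$(2g+1)!!:=1\cdot3\cdots(2g+1)=\frac{(2g+2)!}{2^{g+1}(g+1)!}.$$

Our main theorem replaces this number by a divisor of it. For an odd prime $p$
let
$$b_p:=\left\lfloor\frac{g+1}{p}+\log_p(2g+2)\right\rfloor,$$
and, taking the product over primes, let
$$N_g:=\gcd\Big((2g+1)!!,\ (g-1)\prod_{3\leq p\leq 2g+1}p^{b_p}\Big).$$

\begin{MainThm}\label{thm:A}
For every $d$, the class $\Omega^{g+1}\in H^{2g+2}(\Sg_d;\bZ)$ is annihilated by
$N_g$. For all sufficiently large $g$ we have $(2g+1)!!/N_g>(3/2)^g$.
\end{MainThm}

We deduce this from a relation between algebraic cycles. By a \emph{family of
curves} we mean a smooth projective morphism $\pi\colon C\to B$, whose geometric
fibres are connected curves of genus $g$, to a smooth connected quasi-projective
variety over a field. A line bundle $L$ on $C$ has a class
$\Omega(L)\in\CH^1(B)$, given by the formulae above with $c=c_1(L)$ and
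$e=c_1(T_{C/B})$.

\begin{MainThm}\label{thm:B}
For every family of curves and every line bundle $L$ on it,
$N_g\cdot\Omega(L)^{g+1}=0$ in the integral Chow group $\CH^{g+1}(B)$.
\end{MainThm}

\begin{rem}
A fixed odd prime $p$ occurs in $(2g+1)!!$ with exponent $g/(p-1)+O(\log g)$,
and in $N_g$ with exponent $g/p+O(\log g)$. We do not claim that $N_g$ is the
exact order of $\Omega^{g+1}$. It agrees with $(2g+1)!!$ in low genus, and it
still grows faster than any exponential.
\end{rem}

\subsection{Relation to earlier vanishing theorems}
The bound $(2g+1)!!$ is obtained in \cite{RW} by pulling back Morita's relation
in the cohomology of the bundle of Jacobians. Grigoriev \cite{Grigoriev}
extended the relation, with a factorial constant, to bundles of highly connected
manifolds. We know of no earlier reduction of Morita's constant.

In rational Chow groups, $\Omega(L)^{g+1}=0$ follows from the decomposition of
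Deninger and Murre \cite{DM}, and the rational relation has been extended to
nodal curves \cite{CJ, BHPSS}. Hasan, Hassan, Lin, Manivel, McBeath and Moonen
\cite{HHLMMM} construct the decomposition, under mild hypotheses, after
inverting $(2g+\dim B+1)!$. Kahn \cite{Kahn} constructs it in \'etale Chow
groups after inverting $(2g)!$ and the exponential characteristic. These
decompositions discard the torsion at small primes, which is what Theorem
\ref{thm:B} bounds, independently of $B$.

\subsection{Looijenga's theorem and higher powers}
Looijenga \cite{Looijenga} proved that monomials of high degree in the cotangent
classes vanish rationally on fibre powers of the universal curve. In
\S\ref{sec:C} we prove an integral statement of this kind, modulo the cotangent
class of a section. It shows that most of the constant $N_g$ is not needed for
somewhat higher powers of $\Omega$. With $\varphi$ denoting Euler's function, let
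$$T_g:=\mathrm{lcm}\{n \mid n\text{ is odd and }\varphi(n)\leq2g\}.$$
The prime number theorem gives $\log T_g\sim2g$, whereas
$\log(2g+1)!!\sim g\log g$.

\begin{MainThm}\label{thm:C}
\leavevmode
\begin{enumerate}[(i)]
\item If $\pi\colon E\to B$ has a section along which the vertical tangent
bundle is trivial, then $\Omega^{2g}=0$ in $H^{4g}(B;\bZ)$ for every $c$.
\item For every $d$, the class $\Omega^{4g-1}\in H^{8g-2}(\Sg_d;\bZ)$ is
annihilated by $(g-1)T_g$.
\end{enumerate}
\end{MainThm}

\subsection{Calculations}

\begin{example}
For $g=100$ the primes $3$ and $5$ contribute $3^{50}5^{25}$ to $(2g+1)!!$ and
$3^{40}5^{23}$ to $N_g$. For $g=1000$ the power of $3$ falls from $3^{499}$ to
$3^{343}$.
\end{example}

\begin{example}
Let $n=2g+1$. The group $\bZ/n$ acts on the genus $g$ curve $y^n=x(x-1)$ by
rotating $y$. It fixes $P=(0,0)$ and $Q=(1,0)$, and $y$ is a local coordinate at
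both points. On the associated surface bundle over $B\bZ/n$ take $c=[P]-[Q]$.
Then $\Omega$ is twice a generator of $H^2(B\bZ/n;\bZ)$, so each of its positive
powers has order $n$. If $n=p^s$ with $p\geq5$ prime, then $p^s$ is also the
$p$-part of $(g-1)T_g$. In these genera Theorem \ref{thm:C}(ii) is therefore
sharp at $p$ for $d=0$.
\end{example}

\subsection{Relation to the work of Polishchuk and Moonen}
Rationally, the proof of Theorem \ref{thm:B} is a familiar calculation with the
$\mathfrak{sl}_2$-action on the Chow ring of an abelian scheme, due to
K\"unnemann \cite{Kunnemann}, who also used logarithms for the Pontryagin
product \cite{Kunnemann2}. Describing this action on Jacobians by second order
differential operators is an idea of Polishchuk \cite{Pol1, Pol2}, which Yin
\cite{Yin} applied to tautological rings. Moonen and Polishchuk obtained divided
powers for the Pontryagin product from symmetric powers \cite{MP1}. They also
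constructed an integral grading on the Chow group of a relative Jacobian, whose
part in degrees above $2g$ is torsion \cite{MP2}. We combine these ideas with an
exact integral vanishing statement (Proposition \ref{prop:vanish}) and an
estimate of denominators (Proposition \ref{prop:denom}).

The proof of Theorem \ref{thm:C} resembles the rational elimination argument of
Clader, Grushevsky, Janda and Zakharov \cite{CGJZ}. We start from Chern classes
instead of powers of $\Omega$, and this allows the elimination to be done over
$\bZ$.

\section{Proof of Theorems \ref{thm:A} and \ref{thm:B}}

We work with a family of curves and a line bundle $L$ of degree zero until
\S\ref{sec:end}. Then $\Omega(L)=-\pi_*(c_1(L)^2)$. This class commutes with
base change, and is unchanged if $L$ is tensored with a line bundle from $B$.

\subsection{Morita's constant in the Chow ring}

\begin{prop}\label{prop:Morita}
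We have $(2g+1)!!\cdot\Omega(L)^{g+1}=0$ in $\CH^{g+1}(B)$.
\end{prop}
\begin{proof}
For $j\geq0$ put $z(j):=c_g(-R\pi_*L^{j})$. We first show that
\begin{equation}\label{eq:jz}
j\,\Omega(L)\cdot z(j)=0.
\end{equation}
Represent $R\pi_*L^j$ by a map of vector bundles $E_0\to E_1$, so that
$\mathrm{rk}\,E_1=\mathrm{rk}\,E_0+g-1$. By \cite[Theorem 14.4]{Fulton}, $z(j)$
is represented by a cycle on the locus where this map is not injective, which is
the locus where $L^j$ is trivial on the fibre. Over a subvariety $V$ of that
locus $L^j$ is pulled back from $V$, by the seesaw theorem. As $L$ has degree
zero, the projection formula gives $\pi_*(c_1(L)c_1(L^j))\cdot[V]=0$. This
proves \eqref{eq:jz}.

Next put $V_n:=-R\pi_*(([L]-1)^n)\in K_0(B)$. The class $([L]-1)^n$ is supported
in codimension $n$, with leading term the cycle $c_1(L)^n$
\cite[Example 15.1.5]{Fulton}. So $V_n$ is supported in codimension $n-1$. Hence
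$c_i(V_n)=0$ for $0<i<n-1$, and $c_1(V_2)=\Omega(L)$. The binomial theorem gives
$$c(-R\pi_*L^j)=c(V_0)\prod_{n\geq1}\ \sum_{k\geq0}
\binom{\binom jn}{k}\big(c(V_n)-1\big)^k.$$
The term indexed by $(n,k)$ has degree $nk$ in $j$ and codimension at least
$k\max(1,n-1)$. Now $n\leq2\max(1,n-1)$, with equality only for $n=2$. It
follows that $z(j)=\sum_{i=0}^{2g}\binom ji a_i$ with $a_i\in\CH^g(B)$, and that
only the term $\binom{\binom j2}{g}\Omega(L)^g$ contributes to $a_{2g}$. Thus
$$a_{2g}=\frac{(2g)!}{2^gg!}\,\Omega(L)^g=(2g-1)!!\,\Omega(L)^g.$$
The $(2g+1)$-st finite difference of \eqref{eq:jz} is
$(2g+1)\,\Omega(L)\,a_{2g}=0$, as required.
\end{proof}

\subsection{Multiplication by $\Omega$}\label{sec:mult}
Suppose now that $\pi$ has a section $o$. All products of varieties are taken
over $B$. Write $K=c_1(\omega_{C/B})$ and $\psi=o^*K$. Let $J\to B$ be the
relative Jacobian, $\mathcal P$ a Poincar\'e bundle on $C\times J$, and
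$\Omega:=\Omega(\mathcal P)\in\CH^1(J)$. Every $\Omega(L)$ is a pullback of this
class.

Let $C^{(m)}$ be the relative symmetric power. Let $X$ be a product of symmetric
powers, and let $D,D'\subset C\times X$ be the universal divisors of two
different factors $C^{(m)}$ and $C^{(m')}$. Omitting the remaining factors from
the notation, and taking $C^{(m)}$ to be empty for $m<0$, we have the following
formulae in $\CH^1(X)$.
\begin{enumerate}[(a)]
\item $\pi_*(D\cdot D')$ is the pushforward of $1$ along the map
$$C\times C^{(m-1)}\times C^{(m'-1)}\to C^{(m)}\times C^{(m')},\qquad
(y,Y,Y')\mapsto(y+Y,y+Y').$$
\item $\pi_*(D\cdot o)$ is the pushforward of $1$ along
$C^{(m-1)}\to C^{(m)}$, $Y\mapsto o+Y$.
\item $\pi_*(D^2)$ is the pushforward of $1$ along
$C\times C^{(m-2)}\to C^{(m)}$, $(y,Y)\mapsto2y+Y$, minus the pushforward of $K$
along $C\times C^{(m-1)}\to C^{(m)}$, $(y,Y)\mapsto y+Y$.
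\item $\pi_*(o^2)=-\psi$.
\end{enumerate}
Indeed $D\cong C\times C^{(m-1)}$, which identifies the scheme-theoretic
intersections in (a) and (b). Under this isomorphism $\cO(D)|_D$ is
$\omega_{C/B}^{-1}$ twisted by the universal divisor of $C^{(m-1)}$, which gives
(c). Formula (d) is adjunction.

Fix an odd prime $p$. Regard $\CH^*(J)\otimes\Zp$ as a $\CH^*(B)$-algebra under
the Pontryagin product $*$, whose unit is the zero section. We write
$x^{[m]}=x^m/m!$. Let $R_0\subset\bQ[\psi,x_1,x_2,\ldots]$ be the subring
spanned over $\Zp[\psi]$ by the monomials $\prod_sx_s^{[m_s]}$, and let
$R=R_0[w_1,w_2,\ldots]$ be a polynomial ring over it. Let
$\sigma_{s,m}\colon C^{(m)}\to J$ send $Y$ to $s(Y-mo)$. The addition map
$C^{(m)}\times C^{(m')}\to C^{(m+m')}$ is finite and flat of degree
$\binom{m+m'}{m}$, so there is a $\Zp[\psi]$-algebra homomorphism
$\Phi\colon R\to\CH^*(J)\otimes\Zp$ with
\begin{equation}\label{eq:Phi}
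\Phi(x_s^{[m]})=(\sigma_{s,m})_*1,\qquad
\Phi(w_s)=(\sigma_{s,1})_*(K+2o+\psi).
\end{equation}
We set $x_0=0$ and $w_0=2g$, so that \eqref{eq:Phi} also holds for $s=0$. With
$\partial_s=\partial/\partial x_s$, define $\cD\colon R_0\to R$ by
$$\cD:=\sum_{s\geq1}s^2w_s\partial_s
+\sum_{r,s\geq1}rs\,(x_r+x_s-x_{r+s}+\psi x_rx_s)\,\partial_r\partial_s.$$

\begin{prop}\label{prop:D}
For $F\in R_0$, the intersection product $\Omega\cdot\Phi(F)$ equals
$\Phi(\cD F)$.
\end{prop}
\begin{proof}
We may take $F=\prod x_s^{[m_s]}$. Then $\Phi(F)=\sigma_*1$ for the map
$\sigma=\sum\sigma_{s,m_s}\colon\prod C^{(m_s)}\to J$. If $D_s$ are the
universal divisors and $\nu=\sum sm_s$, then
$$\sigma^*\Omega=-\pi_*\Big(\big(\textstyle\sum sD_s-\nu o\big)^2\Big).$$
Put $k_s=(\sigma_{s,1})_*K$. By (a)--(d),
$$\sigma_*\sigma^*\Omega=\sum_ss^2k_s*\Phi(\partial_sF)
+\Phi\Big(-\sum_{r,s}rs\,x_{r+s}\partial_r\partial_sF
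+2\sum_ss\,\partial_s(\nu F)+\psi\nu^2F\Big).$$
Since $\nu F=\sum_r rx_r\partial_rF$, we have
\begin{align*}
2\sum_s s\,\partial_s(\nu F)&=2\sum_s s^2\partial_sF
+\sum_{r,s} rs\,(x_r+x_s)\partial_r\partial_sF,\\
\nu^2F&=\sum_s s^2x_s\partial_sF+\sum_{r,s} rs\,x_rx_s\partial_r\partial_sF.
\end{align*}
The claim follows, as $\Phi(w_s)=k_s+\Phi(2+\psi x_s)$.
\end{proof}

\subsection{Vanishing in high weight}
For a polynomial $\mu=\sum_{s\geq0}\mu_su^s$ put
$$\ang{\mu}:=\sum\mu_sx_s,\qquad\{\mu\}:=\sum\mu_sw_s,$$
so that $\ang1=0$ and $\{1\}=2g$. Let $t=u-1$. The change of variables from the
$x_n$ to the $\ang{t^n}$ is linear and unitriangular, and that from the $w_n$ to
the $\{t^n\}$ is affine and unitriangular. So $R$ has a $\Zp[\psi]$-basis
consisting of the monomials
\begin{equation}\label{eq:monomial}
\prod_{n\geq1}\ang{t^n}^{[m_n]}\cdot\prod_{i=1}^r\{t^{n_i}\},\qquad n_i\geq1.
\end{equation}
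We grade $R$ by giving this monomial the \emph{weight} $\sum nm_n+\sum n_i$, and
$\psi$ the weight zero.

\begin{prop}\label{prop:vanish}
The map $\Phi$ vanishes in weights greater than $2g$.
\end{prop}
\begin{proof}
For $N\geq1$ let $P_N\in\CH^g(C^{(N)}\times J)$ be the sum over $0\leq a\leq N$
of $(-1)^{N-a}$ times the pushforward of $1$ along
$$C^{(a)}\times C^{(N-a)}\to C^{(N)}\times J,\qquad(Y,Y')\mapsto(Y+Y',\,Y-ao).$$
Let $h\colon X\to C^{(N)}$ be a map from a smooth connected variety, with
geometric generic point $\eta$, and write $h(\eta)=y_1+\cdots+y_N$, allowing
repetitions. Each $C^{(a)}\times C^{(N-a)}$ is finite and flat over $C^{(N)}$,
so $h^*P_N$ is computed by base change. It is represented by a cycle on
$X\times J$ whose components are finite and surjective over $X$. Such a cycle is
determined by its fibre over $\eta$. Here the fibre is the zero-cycle
\begin{equation}\label{eq:fibre}
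\sum_{I\subset\{1,\ldots,N\}}(-1)^{N-|I|}\Big[\sum_{i\in I}(y_i-o)\Big]
=\prod_{i=1}^N\big([y_i-o]-[0]\big),
\end{equation}
the product being taken in the group ring of $J_\eta$.

First let $h\colon C^{(N-1)}\to C^{(N)}$ add the point $o$. One factor of
\eqref{eq:fibre} is zero, so $h^*P_N=0$. Suppose that $N\geq2g+1$. Then $h$ is
the inclusion of projective bundles over $J$ associated with the inclusion of
vector bundles
$$\pi_*\mathcal P((N-1)o)\subset\pi_*\mathcal P(No),$$
and both bundles have rank at least $g+1$. By the projective bundle formula,
$\CH^g(C^{(N)}\times J)$ and $\CH^g(C^{(N-1)}\times J)$ are both equal to
$\bigoplus_{i=0}^g\CH^{g-i}(J\times J)\,\xi^i$, where $\xi=c_1(\cO(1))$, and
$h^*$ is the identity of this group. Hence $P_N=0$.

Now suppose that \eqref{eq:monomial} has weight $N\geq2g+1$, and take
$$X=\prod_nC^{(m_n)}\times C^r,\qquad
h\big((Y_n),(y_i)\big)=\sum nY_n+\sum n_iy_i.$$
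Write $t^n=\sum\mu_su^s$. A factor $C^{(m)}$ of $X$ which $h$ counts with
multiplicity $n$ contributes $\prod_{y\in Y}\sum_s\mu_s[s(y-o)]$ to
\eqref{eq:fibre}, where $Y$ is its generic divisor. This is the generic fibre of
the cycle
$$\sum_{k_0+\cdots+k_n=m}\ \prod_s\mu_s^{k_s}\cdot\Big[\prod_sC^{(k_s)}\Big]$$
on $C^{(m)}\times J$, where $\prod_s C^{(k_s)}$ is pushed forward by addition to
$C^{(m)}$ and by $\sum_s\sigma_{s,k_s}$ to $J$. Therefore $h^*P_N$ is the
exterior product of these cycles, pushed forward along addition in $J$. The
image in $J$ of the displayed cycle is $\Phi(\ang{t^n}^{[m]})$. If $m=1$ and we
first multiply by $K+2o+\psi$, its image is $\Phi(\{t^n\})$.

So the image of \eqref{eq:monomial} under $\Phi$ is obtained by multiplying
$h^*P_N$ by the class $K+2o+\psi$ from each factor of $C^r$, and pushing forward
to $J$. As $P_N=0$, it vanishes.
\end{proof}

\subsection{The logarithm and its denominators}
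Write $\mu'=u\,d\mu/du$, and $\mu(1)$ for the value at $u=1$. The operator $\cD$
satisfies
$$\cD(FG)=F\,\cD G+G\,\cD F+2\beta(F,G)$$
for a symmetric pairing $\beta$ which is a derivation in each variable. From the
definition of $\cD$,
\begin{equation}\label{eq:beta}
\begin{aligned}
\cD\ang\mu&=\{\mu''\},\\
\beta(\ang\mu,\ang\rho)&=\rho'(1)\ang{\mu'}+\mu'(1)\ang{\rho'}
-\ang{\mu'\rho'}+\psi\ang{\mu'}\ang{\rho'}.
\end{aligned}
\end{equation}
As $(t^n)'=nt^{n-1}+nt^n$, these formulae show that $\cD$ lowers weights by at
most $2$. It therefore extends to the completions of $R_0\otimes\bQ$ and
$R\otimes\bQ$ with respect to weight, where \eqref{eq:beta} holds for all
$\mu,\rho\in\bQ[[t]]$. Let $\ell=\log(1+t)$, and put
$$f:=\tfrac12\big(\ang{\ell^2}-\psi\ang\ell^2\big),\qquad
F_j:=2^jj!\,f^{[g-j]}\quad(0\leq j\leq g),\qquad F_{g+1}:=0.$$

\begin{prop}\label{prop:chain}
We have $\cD F_j=F_{j+1}$ for $0\leq j\leq g$.
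\end{prop}
\begin{proof}
Let $\varepsilon=\ang\ell$ and $f_0=\ang{\ell^2/2}$. Using $\ell'=1$,
$(\ell^2/2)'=\ell$ and $\ell(1)=0$ in \eqref{eq:beta}, we find
$$\cD\varepsilon=\beta(\varepsilon,\varepsilon)=\beta(\varepsilon,f_0)=0,\qquad
\cD f_0=2g,\qquad\beta(f_0,f_0)=-2f.$$
Hence $\cD f=2g$ and $\beta(f,f)=-2f$. For $m\geq1$, with $f^{[-1]}=0$, this
gives
$$\cD f^{[m]}=f^{[m-1]}\cD f+f^{[m-2]}\beta(f,f)=2(g-m+1)f^{[m-1]}.$$
This is the claim for $j<g$. Finally $F_g$ is a constant, so $\cD F_g=0$.
\end{proof}

\begin{prop}\label{prop:denom}
For $0\leq j\leq g$, the components of $p^{b_p}F_j$ of weight at most $2g+2$ lie
in $R_0$.
\end{prop}
\begin{proof}
Put $z_{ab}=\ang{t^{a+b}}-\psi\ang{t^a}\ang{t^b}$, which has weight $a+b$. All
its divided powers lie in $R_0$, because $(xy)^{[k]}=x^ky^{[k]}$. We have
$$f=\sum_{a,b\geq1}\frac{(-1)^{a+b}}{2ab}\,z_{ab}.$$
Let $m=g-j$. The weight $N$ component of $f^{[m]}$ is a finite sum of products
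of divided powers of the $z_{ab}$, with coefficients of the form
$\pm1/(2^mn_1\cdots n_{2m})$, where the $n_i$ are positive integers with sum $N$.

Every positive integer $n$ satisfies $v_p(n)\leq n/p$ and
$v_p(n)\leq(n-1)/(p-1)$. Averaging these two inequalities, for $N\leq2g+2$ we
obtain
$$v_p(n_1\cdots n_{2m})\leq\frac{N}{2p}+\frac{N-2m}{2(p-1)}
\leq\frac{g+1}{p}+\frac{j+1}{p-1}.$$
If $j$ has digits $j_i$ in base $p$, then $v_p(j!)=(j-\sum j_i)/(p-1)$. So
$$v_p(n_1\cdots n_{2m})-v_p(j!)\leq\frac{g+1}{p}+\frac{1+\sum j_i}{p-1}.$$
By concavity, $a/(p-1)\leq\log_p(1+a)$ for $0\leq a\leq p-1$. Since
$\prod(1+j_i)\leq j+1$, the last fraction is at most $\log_p(2j+2)$, and so at
most $\log_p(2g+2)$. The left-hand side is an integer, so it is at most $b_p$.
\end{proof}

\begin{prop}\label{prop:local}
We have $p^{b_p}\Omega^{g+1}=0$ in $\CH^{g+1}(J)\otimes\Zp$.
\end{prop}
\begin{proof}
Let $G_j$ be the sum of the components of $p^{b_p}F_j$ of weight at most $2g+2$.
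By Proposition \ref{prop:denom} it lies in $R_0$, so $\cD G_j-G_{j+1}$ lies in
$R$. By Proposition \ref{prop:chain}, and because $\cD$ lowers weights by at
most $2$, this difference has no components of weight at most $2g$. Propositions
\ref{prop:D} and \ref{prop:vanish} give
$$\Omega\cdot\Phi(G_j)=\Phi(G_{j+1})\qquad(0\leq j\leq g).$$
As $G_{g+1}=0$, it follows that $\Omega^{g+1}\cdot\Phi(G_0)=0$.

The lowest component of $f^{[g]}$ is $(z_{11}/2)^{[g]}$, of weight $2g$. So
$\Phi(G_0)=p^{b_p}\Phi((z_{11}/2)^{[g]})$, again by Proposition
\ref{prop:vanish}. This class lies in $\CH^0(J)\otimes\Zp=\Zp$, and may be
computed on a geometric fibre modulo numerical equivalence. There $\psi=0$, and
multiplication by $2$ pushes the class $[C]$ of the curve forward to $4[C]$.
Thus $z_{11}/2$ maps to $(4[C]-2[C])/2=[C]$. Since $C^{(g)}\to J$ is birational,
$[C]^{*g}/g!$ is the fundamental class. Therefore $\Phi(G_0)=p^{b_p}[J]$.
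\end{proof}

\subsection{Conclusion}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The class \eqref{eq:cprime} is the first Chern class of a line bundle of degree
zero, so we may assume that $L$ has degree zero. Our family acquires a section
after base change along $\pi\colon C\to B$. For each odd prime $p$, Proposition
\ref{prop:local} therefore gives $p^{b_p}\pi^*\Omega(L)^{g+1}=0$ in
$\CH^*(C)\otimes\Zp$. Multiplying by $K$ and pushing forward, we find that
$(2g-2)p^{b_p}\Omega(L)^{g+1}=0$ in $\CH^*(B)\otimes\Zp$.

By Proposition \ref{prop:Morita} the order of $\Omega(L)^{g+1}$ divides the odd
number $(2g+1)!!$. We have just shown that its $p$-part divides $(g-1)p^{b_p}$
for each odd $p$. So it divides $N_g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
As in \cite{RW}, replacing $c$ by $c'$ defines a map $\Sg_d\to\Sg_0$ which pulls
$\Omega$ back to $\Omega$. So we may take $d=0$.

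By \cite{ERW}, the space $\Sg_0$ is the homotopy type of the smooth complex
stack of pairs $(C,L)$, with $C$ a curve of genus $g$ and $L$ a line bundle of
degree zero. Let $B_n$ parametrise such pairs together with a surjection
$\bC^n\to H^0(C,L\otimes\omega^3)$. As $L\otimes\omega^3$ is very ample and
non-special, $B_n$ is an open subscheme of a Hilbert scheme of $\bP^{n-1}$, and
so is quasi-projective. It is also open in a vector bundle over the stack, with
complement of codimension $n-5g+6$. Hence it is smooth and connected, and
$B_n\to\Sg_0$ induces an isomorphism on integral cohomology in any given degree
once $n$ is large. Theorem \ref{thm:B} for the universal family over $B_n$,
followed by the cycle class map, gives $N_g\Omega^{g+1}=0$.

For a fixed odd prime $p$, Legendre's formula gives
$v_p((2g+1)!!)=g/(p-1)+O(\log g)$, while $v_p(N_g)\leq g/p+O(\log g)$. Since
$N_g$ divides $(2g+1)!!$, we may sum over any finite set of odd primes, and
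obtain
$$\liminf_{g\to\infty}\frac1g\log\frac{(2g+1)!!}{N_g}
\geq\sum_{p\geq3}\frac{\log p}{p(p-1)}=0.408\ldots.$$
This exceeds $\log(3/2)=0.405\ldots$.
\end{proof}

\section{Proof of Theorem \ref{thm:C}}\label{sec:C}

We return to a family with a section $o$, and use integer coefficients. On $C^r$
let $y_1,\ldots,y_r$ be the universal points and put $y_0=o$. Let $K_i$ be the
pullback of $K$ from the $i$-th factor, and for $0\leq i<j\leq r$ let
$\Delta_{ij}$ be the divisor $y_i=y_j$. A \emph{monomial} is now a product of
the classes $\psi$, $K_i$ and $\Delta_{ij}$. Let $\Lambda=c(R^1\pi_*\cO_C)$, and
write $[-]_n$ for the component of codimension $n$.

\begin{prop}\label{prop:Looijenga}
If $Q$ is a monomial and $n\geq g+r-1$, then $[\Lambda Q]_n$ is divisible by
$\psi^{n-g-r+1}$ in $\CH^*(C^r)$.
\end{prop}
\begin{proof}
We first note that the polynomials
$$\Gamma_a(X)=\prod_{k=0}^{a-1}(1+kX),\qquad a\geq0,$$
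span $\bZ[X]/(X^{n+1})$ as an abelian group. It suffices to check this modulo
each prime $p$. There $\Gamma_{bp+i+1}\equiv(1-X^{p-1})^b\,\Gamma_{i+1}$, and
$\Gamma_{i+1}$ has degree exactly $i$ for $0\leq i\leq p-2$. So the span
contains every $X^{b(p-1)+i}$, as required.

We prove the proposition by induction on $r$. The bundle $R^1\pi_*\cO_C$ has
rank $g$, and its dual $\pi_*\omega_{C/B}$ surjects onto $o^*\omega_{C/B}$. So
$[\Lambda]_i=0$ for $i>g$, and $\psi$ divides $[\Lambda]_g$. This settles $r=0$.

Let $r\geq1$, and let $I$ be the ideal generated by $\psi^{n-g-r+1}$. If $Q$ has
a factor $\Delta_{ij}$, then $[\Lambda Q]_n$ is the pushforward from
$\Delta_{ij}\cong C^{r-1}$ of $\pm[\Lambda Q']_{n-1}$ for a monomial $Q'$. It
lies in $I$ by induction.

It remains to treat $Q=\psi^kQ_0$ with $Q_0$ a monomial in the $K_i$, which we
do by descending induction on $k$. There is nothing to prove if $k>n-g-r$.
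Otherwise $n-k>g$. For $a_1,\ldots,a_r\geq0$ the line bundle
$$L_a=\cO\Big(-\sum a_iy_i+\big(\textstyle\sum a_i-1\big)o\Big)$$
has degree $-1$. So $-R\pi_*L_a$ is the class of a vector bundle of rank $g$,
and $c_{n-k}(-R\pi_*L_a)=0$.

For a line bundle $M$ and a section $y$ we have
$-R\pi_*M(-y)=-R\pi_*M+y^*M$ in $K$-theory. Pass from $\cO$ to $L_a$ one section
at a time. This expresses $c(-R\pi_*L_a)$ as $\Lambda$ times an integral power
series in $\psi$, the $K_i$ and the $\Delta_{ij}$. On setting $\psi$ and the
$\Delta_{ij}$ to zero, this series becomes $\prod_i\Gamma_{a_i}(K_i)$. By the
two inductive hypotheses,
$$0=\psi^kc_{n-k}(-R\pi_*L_a)\equiv
\Big[\Lambda\psi^k\prod_i\Gamma_{a_i}(K_i)\Big]_n\pmod I.$$
By the first paragraph, an integral combination of these congruences gives
$[\Lambda\psi^kQ_0]_n\in I$.
\end{proof}

\begin{prop}\label{prop:psi}
For $N\geq2g$, the class $\Omega^N$ is divisible by $\psi^{N-2g+1}$ in
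$\CH^*(J)$.
\end{prop}
\begin{proof}
Consider the classes $\sigma_*Q$, where $r,m\geq0$, $Q$ is a monomial on $C^r$,
and $\sigma$ is a map of the form
$$\sigma\colon C^r\times C^{(m)}\to J,\qquad
\big((y_i),Y\big)\mapsto\sum s_i(y_i-o)+(Y-mo),\qquad s_i\in\bZ.$$
Their span contains the fundamental class of $J$, by taking $r=0$ and $m=g$.

The span is also closed under intersection with $\Omega$. Indeed, by (a)--(d) of
\S\ref{sec:mult}, $\sigma^*\Omega$ is an integral combination of $\psi$, the
$K_i$, the $\Delta_{ij}$, pushforwards of $1$ from $C^r\times C^{(m-1)}$ and
$C^{r+1}\times C^{(m-2)}$, and the pushforward of $K_{r+1}$ from
$C^{r+1}\times C^{(m-1)}$. The maps involved commute with projection to $C^r$,
and their composites with $\sigma$ again have the displayed form.

So $\Omega^N$ is an integral combination of classes $\sigma_*Q$ of codimension
$N$. In such a class $Q$ has degree $q=N-g+r+m$. By Proposition
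\ref{prop:Looijenga}, $Q=[\Lambda Q]_q$ is divisible by $\psi^{N-2g+m+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
As for Theorem \ref{thm:A}, we may take $d=0$ and work with the universal family
$\pi\colon C\to B_n$. We pull this family back to $C$, where it has the diagonal
section, with $\psi=K$.

The bundles in (i) are classified by the space of non-zero vertical tangent
vectors of the universal surface bundle. This space is approximated by the
complement of the zero section in $T_{C/B_n}$. On that variety $\psi=0$, so (i)
follows from Proposition \ref{prop:psi}.

For (ii), let $H$ be the flat bundle $R^1\pi_*\bZ\otimes\bC$, pulled back to
$C$. It contains the Hodge bundle, which surjects onto $\omega_{C/B_n}$. So
$\omega_{C/B_n}$ is topologically a summand of $H$, and
$$\sum_{i=0}^{2g}(-1)^ic_i(H)\,\psi^{2g-i}=0\quad\text{in }H^{4g}(C;\bZ).$$
The classes $c_i(H)$ are pulled back from $H^{2i}(\mathrm{GL}_{2g}(\bZ);\bZ)$.
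There, after tensoring with $\bZ_p$, the class $c_i$ is annihilated by $a^i-1$
for every $a\in\bZ_p^\times$ \cite{Grothendieck, Mislin}. Thus $c_i(H)$ is
torsion for $i>0$. For odd $p$ its $p$-primary part is zero unless $p-1$ divides
$i$, and is then annihilated by $p^{1+v_p(i)}$. In the latter case
$\varphi(p^{1+v_p(i)})\leq i\leq2g$.

It follows that $\psi^{2g}$ is annihilated by $T_g$ times a power of $2$. By
Proposition \ref{prop:psi}, so is $\pi^*\Omega^{4g-1}$. Multiplying by $K$ and
integrating over the fibre, we see that $\Omega^{4g-1}$ is annihilated by
$(g-1)T_g$ times a power of $2$. It has odd order by Theorem \ref{thm:A}, and
(ii) follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHPSS}
Y.~Bae, D.~Holmes, R.~Pandharipande, J.~Schmitt, and R.~Schwarz.
Pixton's formula and Abel--Jacobi theory on the Picard stack.
{\em Acta Math.}, 230:205--319, 2023.

\bibitem{CGJZ}
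E.~Clader, S.~Grushevsky, F.~Janda, and D.~Zakharov.
Powers of the theta divisor and relations in the tautological ring.
arXiv:1605.05425.

\bibitem{CJ}
E.~Clader and F.~Janda.
Pixton's double ramification cycle relations.
{\em Geom. Topol.}, 22, 2018.

\bibitem{DM}
C.~Deninger and J.~Murre.
Motivic decomposition of abelian schemes and the Fourier transform.
{\em J. Reine Angew. Math.}, 422:201--219, 1991.

\bibitem{ERW}
J.~Ebert and O.~Randal-Williams.
Stable cohomology of the universal Picard varieties and the extended mapping
class group. arXiv:1012.0901.

\bibitem{Fulton}
W.~Fulton. {\em Intersection theory}. Springer, second edition, 1998.

\bibitem{Grigoriev}
I.~Grigoriev.
Relations among characteristic classes of manifold bundles. arXiv:1310.6804.

\bibitem{Grothendieck}
A.~Grothendieck.
Classes de Chern et repr\'esentations lin\'eaires des groupes discrets.
In {\em Dix expos\'es sur la cohomologie des sch\'emas}. North-Holland, 1968.

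\bibitem{HHLMMM}
J.~Hasan, H.~Hassan, M.~Lin, M.~Manivel, L.~McBeath, and B.~Moonen.
Integral aspects of Fourier duality for abelian varieties. arXiv:2407.06184.

\bibitem{Kahn}
B.~Kahn. Divided powers on abelian varieties. arXiv:2602.11135.

\bibitem{Kunnemann}
K.~K\"unnemann.
A Lefschetz decomposition for Chow motives of abelian schemes.
{\em Invent. Math.}, 113:85--102, 1993.

\bibitem{Kunnemann2}
K.~K\"unnemann.
On the Chow motive of an abelian scheme.
In {\em Motives}, Proc. Sympos. Pure Math. 55, Part 1. Amer. Math. Soc., 1994.

\bibitem{Looijenga}
E.~Looijenga.
On the tautological ring of $\mathcal M_g$.
{\em Invent. Math.}, 121:411--419, 1995.

\bibitem{Mislin}
G.~Mislin.
Profinite Chern classes for group representations.
{\em Publ. Mat. UAB}, 26(3), 1982.

\bibitem{MP1}
B.~Moonen and A.~Polishchuk.
Divided powers in Chow rings and integral Fourier transforms. arXiv:0904.3995.

\bibitem{MP2}
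B.~Moonen and A.~Polishchuk.
Algebraic cycles on the relative symmetric powers and on the relative Jacobian
of a family of curves. II. arXiv:0805.3621.

\bibitem{Morita}
S.~Morita.
Families of Jacobian manifolds and characteristic classes of surface bundles. I.
{\em Ann. Inst. Fourier}, 39:777--810, 1989.

\bibitem{Pol1}
A.~Polishchuk.
Lie symmetries of the Chow group of a Jacobian and the tautological subring.
arXiv:math/0504448.

\bibitem{Pol2}
A.~Polishchuk.
Algebraic cycles on the relative symmetric powers and on the relative Jacobian
of a family of curves. I. arXiv:0704.2848.

\bibitem{RW}
O.~Randal-Williams.
Relations among tautological classes revisited. arXiv:1012.1430.

\bibitem{Yin}
Q.~Yin.
Cycles on curves and Jacobians: a tale of two tautological rings.
arXiv:1407.2216.

\end{thebibliography}

\end{document}
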